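\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Rational fibrations of moduli of HK varieties]{Rational fibrations of moduli spaces of hyperk\"ahler varieties}
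\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the varieties dominated by a moduli space of polarized hyperk\"ahler varieties of dimension $N\geq 3$. Our main result is that every such variety of dimension less than $N/2$ is rationally connected. This holds for all deformation types, degrees and divisibilities, although the moduli spaces themselves are usually of general type. More generally, we prove a birational counterpart of Margulis' normal subgroup theorem. If an arithmetic quotient of an irreducible bounded symmetric domain dominates a non-uniruled variety of positive dimension, then the dimension of the general fiber is at most that of a linear subspace of the compact dual. The bound is attained by orthogonal modular varieties of dimensions three and four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

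By a hyperk\"ahler variety we mean a simply connected smooth complex projective variety whose holomorphic $2$-forms are the multiples of a symplectic form. Let $\M$ be an irreducible component of a moduli space of polarized hyperk\"ahler varieties. It has dimension $N=b_2-3$, which is $19$ for K3 surfaces, $20$ for K$3^{[n]}$ type and $21$ for OG10 type. By the Torelli theorem, $\M$ is birational to an orthogonal modular variety.

Most of what is known about the birational geometry of $\M$ concerns its Kodaira dimension. Gritsenko--Hulek--Sankaran \cite{GHS07} proved that moduli spaces of K3 surfaces of large degree are of general type. Barros--Beri--Brakkee--Flapan \cite{BBBF22} did the same, with explicit bounds, for large classes of moduli spaces of K$3^{[n]}$ and OG10 type, and Ma \cite{Ma18} proved general finiteness theorems. Their motivation is the problem of constructing a general hyperk\"ahler variety, that is, of dominating $\M$ by a projective space. In low degree several of the spaces are known to be uniruled \cite{GH14, BBFW24}.

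Here we ask which varieties are dominated \emph{by} $\M$. Equivalently, we ask which algebraic relations can hold among rational invariants of a general hyperk\"ahler variety. The question contains the passage from uniruledness to rational connectedness, since $\M$ is rationally connected exactly when it dominates no non-uniruled variety of positive dimension. It also governs the Iitaka fibration of $\M$ and the rational maps from $\M$ to other moduli spaces.

\subsection{Main Results}

We call a variety uniruled, rationally connected, or of general type if a smooth projective model has that property.

\begin{theorem}\label{thm:HK}
Let $\M$ be an irreducible component of a moduli space of polarized hyperk\"ahler varieties of any deformation type, and assume $N=\dim\M\geq 3$. Let $\M\dashrightarrow Z$ be a dominant rational map.
\begin{enumerate}[(1)]
\item If $\dim Z<N/2$, then $Z$ is rationally connected.
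\item If $\dim Z=N/2$, then $Z$ is not of general type.
\end{enumerate}
The same holds for every orthogonal modular variety of dimension $N\geq3$.
\end{theorem}

For K3 surfaces and K$3^{[n]}$ type, any nine rational functions on $\M$ therefore generate the function field of a rationally connected variety. For OG10 type this is true of any ten. In these three cases every surface dominated by $\M$ is rational. Moreover, no level cover of $\M$ dominates a non-uniruled moduli space of generalized Kummer or OG6 type.

\begin{corollary}\label{cor:MRC}
In the setting of Theorem \ref{thm:HK}, suppose that a very general point of $\M$ lies on a rationally connected subvariety of dimension greater than $N/2$. Then $\M$ is rationally connected.
\end{corollary}

Part (1) of Theorem \ref{thm:HK} comes from the following vanishing theorem.

\begin{theorem}\label{thm:vanishing}
Let $Y$ be a smooth projective model of an orthogonal modular variety of dimension $N\geq 3$, and let $L$ be a pseudoeffective line bundle on $Y$. Then
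\[H^0\left(Y,\Omega^k_Y\otimes L^{-1}\right)=0\qquad\text{for }0<k<N/2.\]
\end{theorem}

In particular $Y$ has no Bogomolov sheaves in these degrees. Hence $Y$ is either special in the sense of Campana \cite{Cam04}, or its core has dimension at least $N/2$.

The method applies to every irreducible bounded symmetric domain $\D$. Let $\ell(\D)$ be the largest dimension of a linear subspace of the compact dual of $\D$ in its minimal projective embedding. Its values are:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
\text{group}&SO(2,N)&Sp(2g,\mathbb{R})&SU(p,q)&SO^*(2m),\ m\geq 5&E_6&E_7\\ \hline
\dim\D&N&g(g+1)/2&pq&m(m-1)/2&16&27\\
\ell(\D)&\lfloor N/2\rfloor&1&\max(p,q)&m-1&5&6
\end{array}
\end{equation}

\begin{theorem}\label{thm:general}
Let $\D$ be an irreducible bounded symmetric domain of rank at least two and $\Gamma$ an arithmetic group of automorphisms of $\D$. If $\D/\Gamma\dashrightarrow Z$ is a dominant rational map and $Z$ is not rationally connected, then
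\[\dim\D-\dim Z\leq \ell(\D).\]
\end{theorem}

Margulis' normal subgroup theorem says that a lattice of higher rank has no essentially smaller infinite quotient. Theorem \ref{thm:general} is a statement of the same kind for the function field of $\D/\Gamma$, in which rationally connected varieties take the place of finite groups. For abelian varieties it leaves very little room.

\begin{corollary}\label{cor:Siegel}
A uniruled Siegel modular variety of genus $g\geq2$, with any polarization type and level structure, is rationally connected or birational to a conic bundle over a non-uniruled variety.
\end{corollary}

\begin{remark}
There are orthogonal modular varieties of dimensions $3$ and $4$ that dominate a K3 surface, see Section \ref{sec:examples}. Thus Theorem \ref{thm:general} is optimal for these two domains, the first of which is the Siegel space of genus two. We do not know whether the bound $N/2$ is attained for $N\geq5$. In particular, we do not prove that every uniruled moduli space of hyperk\"ahler varieties is rationally connected, and we do not decide any case of unirationality.
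\end{remark}

\subsection{Relation to existing literature}

For $L=\mathcal{O}_Y$, Theorem \ref{thm:vanishing} is the known vanishing of holomorphic forms of low degree, see \cite[Chapter 9]{Ma22}. The possible degrees of holomorphic forms were determined by Parthasarathy \cite{Par82} for compact quotients and by Weissauer \cite{Wei83} for Siegel modular varieties. Using Arthur's multiplicity formula, Horinaga--Ma \cite{HM26} recently constructed forms of degree $(N+1)/2$ on certain orthogonal modular varieties. So the range in Theorem \ref{thm:vanishing} cannot be enlarged in general.

These results show that a variety $Z$ as in Theorem \ref{thm:HK}(1) has no holomorphic forms of positive degree, and Margulis' theorem shows that its smooth projective models have finite fundamental group. Neither fact excludes an Enriques surface, or a simply connected surface of general type with $p_g=0$. One cannot simply pass to pluricanonical forms of $Z$, because their pullbacks are modular forms of large weight, for which there is no vanishing.

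One case of Theorem \ref{thm:general} is elementary. A general fiber of a rational map from a projective manifold onto a non-uniruled variety avoids the indeterminacy locus, so it is finite if the source has Picard number one and the target is not a point. This argument is not available for the moduli spaces above, which are not compact and have unbounded Picard number.

Demailly \cite{Dem02} proved by integration by parts that a holomorphic form with values in the dual of a pseudoeffective line bundle is closed, and Touzet \cite{Tou16} described the resulting foliations in codimension one. Our analytic argument follows Demailly's idea, with another first order operator in place of the exterior derivative. For the domains that are not of orthogonal type we also need the Schur rigidity of smooth Schubert varieties, due to Bryant \cite{Bry00} and Hong \cite{Hon07}. We include a short proof of the form that we use.

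\subsection{Ideas of the proof}

Suppose that $X=\D/\Gamma$ dominates a non-uniruled variety $Z$ of dimension $k$. The canonical bundle of $Z$ is pseudoeffective by \cite{BDPP13}, and so is its pullback $L$. We regard the Jacobian of the map as a $k$-form $\alpha$ with values in $L^{-1}$. In this way it keeps the small weight of a $k$-form, and all information about $Z$ is carried by a singular metric on $L$.

\subsubsection{Twisted modular forms} The bundle $\Omega^k_X$ is a sum of irreducible automorphic bundles $\E$. The curvature of $\E$ defines a Hermitian operator on $\Omega^1_X\otimes\E$. A negative eigenvalue of this operator yields a Bochner formula that forces square-integrable holomorphic sections of $\E$ to vanish. The key point is that the curvature of $L$ enters this formula with a favorable sign, whatever the eigenspace (Proposition \ref{prop:Bochner}). Integrability at the cusps follows from the Schwarz lemma.

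\subsubsection{Roots and fibers} A computation with roots shows that there is a negative eigenvalue unless $\E$ is attached to a subdiagram of the Dynkin diagram (Proposition \ref{prop:roots}). For orthogonal type and $k<N/2$ there is no such summand, so $\alpha=0$. For the other domains some summands may survive, and we use that $\alpha$ is decomposable. If the fibers have dimension greater than $\ell(\D)$, this forces their lifts to $\D$ to be open subsets of affine subspaces. Their monodromy is too large for that.

\section{Preliminaries}

\subsection{Bounded symmetric domains}

Throughout, $\D$ is an irreducible bounded symmetric domain of dimension $N$ and rank at least two. Let $G$ be the identity component of its automorphism group and $K$ the stabilizer of a base point. The complexification $G_\C$ is a simple adjoint group. Its Lie algebra decomposes as
\[\mathfrak{g}=\overline{V}\oplus\kk\oplus V,\]
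where $\kk$ is the Lie algebra of $K_\C$, and the irreducible $\kk$-module $V$ is the holomorphic tangent space at the base point. We write $(\cdot,\cdot)$ for the Killing form and for the induced form on weights. The Hermitian product $(x,\overline{y})$ on $V$ defines an invariant K\"ahler form $\omega$ on $\D$.

Fix a Cartan subalgebra of $\kk$ and let $\Phi$ be the set of roots of $V$. We choose the simple roots so that exactly one of them, $\beta_0$, lies in $\Phi$. The others are roots of $\kk$ and are called \emph{compact}. The root $\beta_0$ is long and is the lowest weight of $V$, and $\Phi$ consists of the roots in which $\beta_0$ has coefficient one.

By a \emph{subdiagram} we always mean a connected subdiagram $\delta$ of the Dynkin diagram that contains $\beta_0$. We denote by $\theta_\delta$ its highest root and by $S_\delta\subset\Phi$ the set of roots of $V$ supported on $\delta$. We call $\delta$ \emph{linear} if it is of type $A$ with $\beta_0$ at one end. In that case $|S_\delta|$ is the number of nodes of $\delta$. The only property of the numbers \eqref{eq:table} that we need is read off from the Dynkin diagrams:
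\begin{equation}\label{eq:ell}
\ell(\D)=\max\left\{|S_\delta| : \delta\text{ linear}\right\}.
\end{equation}

The Harish-Chandra embedding realizes $\D$ as a bounded open subset of $V$, and $V$ as a Zariski open subset of the compact dual, on which $G_\C$ acts transitively. In these coordinates the derivative of an element of $G$ at any point of $\D$ lies in $K_\C$. Hence the homogeneous subbundle of $\bigwedge^jT_\D$ defined by a $K$-submodule of $\bigwedge^jV$ is constant.

\subsection{Automorphic bundles and curvature}

Let $\Gamma\subset G$ be a torsion-free arithmetic group and $X=\D/\Gamma$. This is a smooth quasi-projective variety \cite{BB66}. A unitary representation $(E,\sigma)$ of $K$ defines a Hermitian holomorphic vector bundle $\E$ on $X$. Maps of $K$-modules give parallel maps of bundles, and the curvature of $\E$ at the base point is $\Theta_E(x,\overline{y})=-\sigma([x,\overline{y}])$.

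Let $e_1,\dots,e_N$ be a unitary basis of $V$, with dual basis $e^1,\dots,e^N$. For $u\in V^*\otimes E$ write $u_a=u(e_a)$. We define a Hermitian operator $R_E$ on $V^*\otimes E$ by
\[(R_Eu)_b=\sum_a\Theta_E(e_b,\overline{e}_a)u_a.\]
Let $\{k_i\}$ and $\{k^i\}$ be dual bases of $\kk$. Since $[x,\overline{e}_a]=\sum_i([k_i,x],\overline{e}_a)k^i$, we have $(R_Eu)(x)=-\sum_i\sigma(k^i)u([k_i,x])$. In terms of the Casimir operator $C=\sum_ik_ik^i$ of $\kk$, this reads
\begin{equation}\label{eq:Casimir}
R_E=\sum_ik_i\otimes k^i=\tfrac12\left(C_{V^*\otimes E}-C_{V^*}\otimes 1-1\otimes C_E\right).
\end{equation}

\subsection{Exterior powers}

A subset $S\subset\Phi$ is an \emph{ideal} if $\beta-\gamma\in S$ whenever $\beta\in S$, $\gamma$ is a compact simple root and $\beta-\gamma\in\Phi$. An element $\beta\in S$ is \emph{maximal} if $\beta+\gamma\notin S$ for all compact simple roots $\gamma$. For $S\subset\Phi$ let $\langle S\rangle$ be the sum of its elements and $e_S$ the exterior product of the root vectors $e_\beta$ with $\beta\in S$. Let $\rho$ be half the sum of the positive roots.

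\begin{theorem}[{\cite[Theorem 5.14 and Corollary 8.2]{Kos61}}]\label{thm:Kostant}
There is an orthogonal decomposition $\bigwedge^jV=\bigoplus_SI_S$, indexed by the ideals with $j$ elements, where $I_S$ is an irreducible $\kk$-module with lowest weight vector $e_S$. For each ideal $S$ there is an element $w$ of the Weyl group of $\mathfrak{g}$ such that
\[S=\{\beta>0: w^{-1}\beta<0\}\qquad\text{and}\qquad w\rho=\rho-\langle S\rangle.\]
\end{theorem}

Put $E_S=I_S\otimes\det V^*$. For $j+k=N$, the isomorphism $\bigwedge^kV^*\cong\bigwedge^jV\otimes\det V^*$ gives an orthogonal holomorphic decomposition
\begin{equation}\label{eq:forms}
\Omega^k_X=\bigoplus_{|S|=j}\E_S.
\end{equation}
The dual module $E_S^*$ has highest weight $\nu_S=\langle\Phi\setminus S\rangle$.

The weights of $V$ have multiplicity one, so the tensor product formula of \cite[Theorem 2.1]{PRV67} takes the following form.

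\begin{lemma}\label{lem:PRV}
Let $W$ be an irreducible $\kk$-module of highest weight $\nu$ and let $\beta\in\Phi$. Then $V\otimes W$ has a summand of highest weight $\nu+\beta$ if and only if $\beta+(\langle\nu,\gamma^\vee\rangle+1)\gamma$ is not a root for any compact simple root $\gamma$.
\end{lemma}

\subsection{Pseudoeffective line bundles}\label{ss:psef}

A line bundle on a projective manifold is pseudoeffective if and only if it carries a singular Hermitian metric given locally by $e^{-\varphi}$ with $\varphi$ plurisubharmonic \cite{Dem92}. We call such a metric \emph{semipositive}. We use two further results.
\begin{enumerate}[(i)]
\item A projective manifold that is not uniruled has pseudoeffective canonical bundle \cite{BDPP13}.
\item The base of the maximal rationally connected fibration is not uniruled \cite{GHS03}. Thus a variety that is not rationally connected dominates a non-uniruled variety of positive dimension.
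\end{enumerate}

Every arithmetic group of automorphisms of $\D$ has a torsion-free subgroup of finite index contained in $G$, and the corresponding quotient dominates the original one. From now on we therefore assume that $\Gamma\subset G$ is torsion-free. We fix a smooth projective compactification $\Xb$ of $X=\D/\Gamma$ with normal crossing boundary.

Let $f\colon\Xb\dashrightarrow Y$ be a dominant rational map to a projective manifold. Suppose we are given a line bundle $L_Y$ on $Y$ with a semipositive metric, and a non-zero section of $\Omega^k_Y\otimes L_Y^{-1}$. We pull them back over the domain of definition of $f$. Line bundles, holomorphic sections and plurisubharmonic functions all extend across its complement, which has codimension at least two. We obtain a line bundle $L$ on $\Xb$ with a semipositive metric, and a section
\begin{equation}\label{eq:alpha}
0\neq\alpha\in H^0\left(\Xb,\Omega^k_{\Xb}\otimes L^{-1}\right).
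\end{equation}
When $k=\dim Y$ and $L_Y=K_Y$ with its tautological section, we call $\alpha$ the \emph{Jacobian} of $f$. At a point where $f$ is a submersion, the Jacobian spans the line $\bigwedge^{N-k}\ker df$ under the identification used in \eqref{eq:forms}.

\subsection{Monodromy groups, moduli spaces, and fibers}

By an \emph{orthogonal modular variety} of dimension $N$ we mean an arithmetic quotient of the domain attached to $SO(2,N)$. For $N\geq3$ this domain is irreducible of rank two.

\begin{theorem}[{\cite{Ver13}, \cite[Theorem 8.4]{Mar11}}]\label{thm:Torelli}
Every irreducible component of a moduli space of polarized hyperk\"ahler varieties is isomorphic to a Zariski open subset of an orthogonal modular variety of dimension $b_2-3$.
\end{theorem}

Let $f\colon X\dashrightarrow Z$ be a dominant rational map. There is a dense Zariski open subset $U\subset X$ on which $f$ is a submersion and a topological fiber bundle over its image. By a \emph{leaf} of $f$ we mean a connected component of the preimage in $\D$ of a fiber of $f|_U$. The next lemma is a standard monodromy argument, compare \cite[Chapter 2]{Kol95}.

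\begin{lemma}\label{lem:dense}
If $\dim Z<N$, then every leaf of $f$ is Zariski dense in $V$.
\end{lemma}

\begin{proof}
Let $\widetilde{F}$ be a leaf, covering a connected component $F$ of a fiber. The image of $\pi_1(F)$ in $\pi_1(U)$ is normal by the homotopy sequence, and $\pi_1(U)$ surjects onto $\Gamma$. So the image $\Gamma_F$ of $\pi_1(F)$ is a normal subgroup of $\Gamma$, and it preserves $\widetilde{F}$.

If $\Gamma_F$ were trivial, then $F$ would embed in the bounded domain $\D$. This is impossible, as $F$ is quasi-projective of positive dimension. By the Borel density theorem the Zariski closure of $\Gamma_F$ is normal in $G_\C$, so it equals $G_\C$. The Zariski closure of $\widetilde{F}$ in the compact dual is therefore invariant under a transitive group.
\end{proof}

\section{Vanishing of twisted modular forms}

Let $L$ be a line bundle on $\Xb$ with a semipositive metric. The norm $|s|$ of a section of $\E\otimes L^{-1}$ is taken with respect to the invariant metric on $\E$ and the metric $e^\varphi$ on $L^{-1}$. It is locally bounded on $X$, and it is positive almost everywhere if $s$ is holomorphic and non-zero. Functions are integrated against $\omega^N$.

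\begin{lemma}\label{lem:L2}
Every $\alpha\in H^0(\Xb,\Omega^k_{\Xb}\otimes L^{-1})$ satisfies $\int_X|\alpha|^2<\infty$.
\end{lemma}

\begin{proof}
We work in a polydisc $\Delta^N\subset\Xb$ that trivializes $L$ and meets $X$ in $(\Delta^*)^r\times\Delta^{N-r}$. Let $\omega_P$ be the product of the Poincar\'e metrics on this intersection. Its inclusion in $X$ lifts to a holomorphic map from a polydisc to $\D$. This map does not increase the Kobayashi metric, which on each of the two domains is comparable to the invariant K\"ahler metric. Hence $\omega\leq C\omega_P$. Up to a constant factor,
\[|\alpha|^2\omega^N=e^\varphi\, i^{k^2}\alpha\wedge\overline{\alpha}\wedge\omega^{N-k}\leq C^{N-k}e^\varphi\, i^{k^2}\alpha\wedge\overline{\alpha}\wedge\omega_P^{N-k}.\]
On a smaller polydisc $\varphi$ is bounded above and the coefficients of $\alpha$ are bounded. There the right hand side is at most a constant times $\omega_P^N$, which has finite integral.
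\end{proof}

\begin{proposition}\label{prop:Bochner}
Let $E$ be an irreducible unitary representation of $K$. Let $c\leq0$ be an eigenvalue of $R_E$, and let $P$ be the orthogonal projection of $V^*\otimes E$ onto its eigenspace. Let $s\in H^0(X,\E\otimes L^{-1})$ satisfy $\int_X|s|^2<\infty$.
\begin{enumerate}[(1)]
\item If $c<0$, then $s=0$.
\item Suppose that $c=0$, and that on an open set $U\subset X$ the curvature current of $L$ dominates a smooth closed semipositive $(1,1)$-form $\theta$ of constant rank. Then $P(\eta\otimes s)=0$ at each point of $U$, for every covector $\eta$ that vanishes on $\ker\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $(Pu)_a=\sum_bP_{ab}u_b$ with $P_{ab}\in\mathrm{End}(E)$. By Schur's lemma, $\sum_aP_{aa}$ is the positive scalar $\mu=\rk P/\dim E$. From $PR_E=cP$ we get
\begin{equation}\label{eq:trace}
\sum_{a,b}P_{ab}\,\Theta_E(e_b,\overline{e}_a)=c\mu\cdot\mathrm{Id}_E.
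\end{equation}
For a real function $\chi\in C^\infty_c(X)$ we put
\[B(\chi)=\int_X\sum_{a,b}\chi_{b\overline{a}}\,\langle P_{ab}s,s\rangle,\]
where $\chi_{b\overline{a}}=\partial\overline{\partial}\chi(e_b,\overline{e}_a)$. The integrand is independent of the unitary frame. We claim that
\begin{equation}\label{eq:ineq}
B(\chi)\geq-c\mu\int_X\chi|s|^2\qquad\text{whenever }\chi\geq0.
\end{equation}

Both sides are linear in $\chi$, so we may assume that $\chi$ is supported in a coordinate ball that trivializes $L$. Suppose first that the local weight $\varphi$ is smooth, and let $\nabla$ be the Chern connection of $\E\otimes L^{-1}$. As $s$ is holomorphic,
\[\nabla_{\overline{a}}\nabla_bs=-\left(\Theta_E(e_b,\overline{e}_a)-\varphi_{b\overline{a}}\right)s.\]
Since $P$ is parallel, this and \eqref{eq:trace} give
\begin{equation}\label{eq:Bochner}
\begin{aligned}
\sum_{a,b}\nabla_{\overline{a}}\nabla_b\langle P_{ab}s,s\rangle
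&=\sum_{a,b}\langle P_{ab}\nabla_bs,\nabla_as\rangle+\sum_{a,b}\langle P_{ab}\nabla_{\overline{a}}\nabla_bs,s\rangle\\
&=|P\nabla s|^2-c\mu|s|^2+\sum_{a,b}\varphi_{b\overline{a}}\langle P_{ab}s,s\rangle.
\end{aligned}
\end{equation}
At a given point, choose the frame so that the complex Hessian of $\varphi$ is diagonal. The last term then equals
\begin{equation}\label{eq:twist}
\sum_a\varphi_{a\overline{a}}\,|P(e^a\otimes s)|^2\geq0.
\end{equation}
Multiplying \eqref{eq:Bochner} by $\chi$ and integrating by parts twice proves \eqref{eq:ineq} for smooth $\varphi$. In general, near the support of $\chi$, the function $\varphi$ is a decreasing limit of smooth plurisubharmonic functions. No derivative of $\varphi$ occurs in \eqref{eq:ineq}, so the inequality passes to the limit by dominated convergence.

We next construct cutoff functions. Lift the distance from a point of $X$ to $\D$, and convolve it with a smooth $G$-invariant kernel of total mass one supported within distance one of the diagonal. The distance function is Lipschitz, so the result is a smooth proper function $\varrho$ on $X$ with bounded first and second covariant derivatives. Let $\zeta\colon\mathbb{R}\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\chi_t=\zeta(\varrho/t)$ have compact support, and they equal $1$ on any given compact set for large $t$. Their Hessians are uniformly $O(1/t)$. As $|s|^2$ is integrable, $B(\chi_t)\to0$ when $t\to\infty$. If $c<0$, then \eqref{eq:ineq} yields $\int_X|s|^2=0$. This proves (1).

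For (2), write $\varphi=\varphi_1+\varphi_2$ locally on $U$, with $\varphi_1$ plurisubharmonic and $\varphi_2$ a smooth potential of $\theta$. We regularize only $\varphi_1$ and keep the contribution of $\varphi_2$ to \eqref{eq:twist}. For $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, this gives
\[B(\chi)\geq\int_U\chi\sum_a\theta_{a\overline{a}}\,|P(e^a\otimes s)|^2,\]
where the integrand is written in a frame diagonalizing $\theta$. For large $t$ we have $\chi_t-\chi\geq0$, hence $B(\chi)\leq B(\chi_t)$ by \eqref{eq:ineq}. So the integrand vanishes almost everywhere. The covectors $e^a$ with $\theta_{a\overline{a}}>0$ span the annihilator of $\ker\theta$, and (2) follows by continuity.
\end{proof}

\section{Curvature eigenvalues and roots}

In this section we find the summands of \eqref{eq:forms} to which Proposition \ref{prop:Bochner}(1) applies. The answer agrees with the classification of holomorphic forms in \cite{Par82}. We need to know that the obstruction is always a negative eigenvalue of $R_{E_S}$, so we give a direct proof.

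\begin{lemma}\label{lem:eigen}
Let $S$ be an ideal with $N-k$ elements.
\begin{enumerate}[(1)]
\item The exterior product $V^*\otimes E_S\to\bigwedge^{k+1}V^*$ vanishes on the image of $R_{E_S}$.
\item Suppose that $\beta\in S$ is not maximal and that $V\otimes E_S^*$ has a summand of highest weight $\nu_S+\beta$. Then $R_{E_S}$ has a negative eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_K+\rho_V$ with $\rho_V=\frac12\langle\Phi\rangle$. The weight $\rho_V$ is orthogonal to the roots of $\kk$. Hence $h=(\beta,\rho_V)$ is independent of $\beta\in\Phi$, and $2|\rho_V|^2=Nh$. On an irreducible module of highest weight $\nu$, and on its dual, the Casimir operator is the scalar $C(\nu)=|\nu+\rho_K|^2-|\rho_K|^2$. With $w$ as in Theorem \ref{thm:Kostant} we have $\nu_S+\rho_K=w\rho+\rho_V$, and so
\[C(\nu_S)=|\rho|^2+2(\rho-\langle S\rangle,\rho_V)+|\rho_V|^2-|\rho_K|^2=4|\rho_V|^2-2(N-k)h=2kh.\]
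Thus $C$ acts on $\bigwedge^kV^*$ by $2kh$ for every $k$, and (1) follows from \eqref{eq:Casimir}.

By \eqref{eq:Casimir} again, the summand in (2) gives the eigenvalue
\[\tfrac12\left(C(\nu_S+\beta)-C(\nu_S)-2h\right)=(w\rho,\beta)+\tfrac12|\beta|^2=\tfrac12|\beta|^2\left(1-\langle\rho,(-w^{-1}\beta)^\vee\rangle\right).\]
Choose a compact simple root $\gamma$ with $\beta+\gamma\in S$. Then $-w^{-1}\beta=-w^{-1}(\beta+\gamma)+w^{-1}\gamma$ is a sum of two positive roots. It is therefore positive and not simple, and its coroot pairs with $\rho$ to an integer that is at least $2$.
\end{proof}

\begin{proposition}\label{prop:roots}
Let $S$ be a non-empty ideal that is not of the form $S_\delta$ for a subdiagram $\delta$. Then $R_{E_S}$ has a negative eigenvalue.
\end{proposition}

\begin{proof}
For a compact simple root $\gamma$ put $m_\gamma=\langle\nu_S,\gamma^\vee\rangle$. The set $\Phi$ is a disjoint union of $\gamma$-strings, each with at most three elements, and $S$ meets each of them in an initial segment. A string with $p$ elements in $S$ and $q$ elements outside $S$ contributes $pq$ to $m_\gamma$. In particular, $m_\gamma=0$ if and only if $S$ is a union of $\gamma$-strings.

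Consider the diagram formed by $\beta_0$ and the compact simple roots with $m_\gamma=0$, and let $\delta$ be the connected component of $\beta_0$. Let $\mathfrak{l}\subset\kk$ be the Levi subalgebra whose simple roots are the compact nodes of $\delta$. The root vectors of $S$ span an $\mathfrak{l}$-module containing $e_{\beta_0}$, so $S_\delta\subset S$.

We first show that $\theta_\delta$ is not maximal in $S$. An element of $S\setminus S_\delta$ of minimal height has the form $\beta'+\gamma$, where $\beta'\in S_\delta$ and $\gamma$ is a node outside $\delta$ adjacent to it. Consider the roots supported on $\delta\cup\{\gamma\}$ that have coefficient one at both $\beta_0$ and $\gamma$. Their root vectors span an irreducible $\mathfrak{l}$-module, as is the case whenever one prescribes the coefficients, not all zero, at the nodes outside a Levi subalgebra \cite{ABS90}. One of these roots is $\beta'+\gamma$, so all of them lie in $S$. Since $(\theta_\delta,\gamma)<0$, they include $\theta_\delta+\gamma$.

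If $\beta=\theta_\delta$ satisfies the condition of Lemma \ref{lem:PRV}, then Lemma \ref{lem:eigen}(2) finishes the proof. Suppose instead that the condition fails at a compact simple root $\gamma$. If $m_\gamma=0$, then $\gamma$ lies in $\delta$ or is not adjacent to it, and $\theta_\delta+\gamma$ is not a root. Therefore $m_\gamma=1$ and $\theta_\delta+2\gamma$ is a root. A string with three elements contributes $0$ or $2$ to $m_\gamma$. It follows that $\theta_\delta+2\gamma\in S$, and that $\Phi$ also contains a $\gamma$-string with two elements. Strings of both lengths occur only in type $C_g$.

In that case $\Phi=\{\varepsilon_a+\varepsilon_b: 1\leq a\leq b\leq g\}$ and $\beta_0=2\varepsilon_g$. For some $b$ we have
\[\theta_\delta=2\varepsilon_b,\qquad\gamma=\varepsilon_{b-1}-\varepsilon_b,\qquad 2\varepsilon_{b-1}\in S.\]
Write $\nu_S=\sum_i\nu_i\varepsilon_i$ and let $a$ be the smallest index with $\nu_a=\nu_{b-1}$. The set $S$ is invariant under permutations of the indices $a,\dots,b-1$, so it contains $2\varepsilon_a$. Being an ideal, it contains $\beta=\varepsilon_a+\varepsilon_b$ and $\beta+\gamma$. The only compact simple roots $\gamma'$ for which $\beta+\gamma'$ is a root are $\gamma$ and, if $a>1$, the root $\varepsilon_{a-1}-\varepsilon_a$. For each of them $m_{\gamma'}\geq1$ and $\beta+2\gamma'$ is not a root. Hence Lemmas \ref{lem:PRV} and \ref{lem:eigen}(2) apply to $\beta$.
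\end{proof}

For $0<j<N$ we define
\[A_j=\bigoplus_{|S_\delta|=j}I_{S_\delta}\subset\textstyle\bigwedge^jV,\]
where the sum runs over subdiagrams. Let $\mathcal{A}_j\subset\bigwedge^jT_X$ be the corresponding subbundle.

\begin{corollary}\label{cor:allowed}
Let $L$ be a pseudoeffective line bundle on $\Xb$ and $0<k<N$. Over $X$, every section of $\Omega^k_{\Xb}\otimes L^{-1}$ takes values in $\mathcal{A}_{N-k}\otimes K_X\otimes L^{-1}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:L2}, the components of the section in \eqref{eq:forms} are square-integrable. By Propositions \ref{prop:roots} and \ref{prop:Bochner}(1), those not attached to a subdiagram are zero.
\end{proof}

\section{Fibrations of orthogonal modular varieties}

In this section $\D$ is the domain attached to $SO(2,N)$ with $N\geq3$. The Dynkin diagram is of type $B$ or $D$, and $\beta_0$ is its first node. Every proper subdiagram is linear and has at most $N/2$ nodes. Consequently
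\begin{equation}\label{eq:Azero}
A_j=0\qquad\text{for }N/2<j<N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Choose a torsion-free group $\Gamma$ such that $\Xb$ dominates $Y$. A non-zero section on $Y$ pulls back to a non-zero section $\alpha$ as in \eqref{eq:alpha}. For $0<k<N/2$ this contradicts Corollary \ref{cor:allowed} and \eqref{eq:Azero}.
\end{proof}

In the middle degree we use the second part of Proposition \ref{prop:Bochner}. Recall that $V$ carries a non-degenerate symmetric bilinear form $q$, which $K_\C$ preserves up to scalars.

\begin{proposition}\label{prop:middle}
If $N=2k$, then $X$ does not dominate a $k$-dimensional variety of general type.
\end{proposition}

\begin{proof}
Suppose that $f\colon X\dashrightarrow Z$ is dominant, with $Z$ a projective manifold of general type and dimension $k$. A multiple of $K_Z$ is the sum of an ample and an effective divisor. So $K_Z$ has a semipositive metric whose curvature current dominates a K\"ahler form $\theta_Z$. Let $\alpha$ be the Jacobian of $f$, and let $U\subset X$ be the open set used to define leaves. On $U$ the curvature of $L$ dominates $f^*\theta_Z$, whose kernel is $F=\ker df$. Let $F^\circ\subset\Omega_U^1$ be the annihilator of $F$.

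The two summands of $\bigwedge^kV^*$ are the eigenspaces of the Hodge star operator $*$ of $q$. Write $\alpha=\alpha_++\alpha_-$ accordingly. By Lemma \ref{lem:eigen}(1), zero is an eigenvalue of the curvature operator of each summand, and the exterior product factors through the projection onto that eigenspace. Lemma \ref{lem:L2} and Proposition \ref{prop:Bochner}(2) now give $\eta\wedge\alpha_\pm=0$ for all $\eta\in F^\circ$. Hence $\eta\wedge*\alpha=0$. This says that the contraction of $\alpha$ with the vector $q$-dual to $\eta$ is zero. Since $\alpha$ spans $\bigwedge^kF^\circ$, the subspace $F^\circ$ is isotropic. It has dimension $N/2$, so $F$ is maximal isotropic.

Let $u(t_1,\dots,t_k)\in V$ be a local parametrization of a leaf. Differentiating $q(\partial_bu,\partial_cu)=0$ shows that $q(\partial_a\partial_bu,\partial_cu)$ is antisymmetric in $b,c$. It is also symmetric in $a,b$, so it vanishes. Thus the second derivatives of $u$ lie in the $q$-orthogonal complement of $F$, which is $F$. The tangent space of the leaf is therefore constant, and the leaf lies in a proper affine subspace of $V$. This contradicts Lemma \ref{lem:dense}.
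\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
By Theorem \ref{thm:Torelli} it suffices to treat $X=\D/\Gamma$. Part (2) is Proposition \ref{prop:middle}. For (1), suppose that $Z$ is not rationally connected. By Section \ref{ss:psef}, $Z$ dominates a projective manifold $Z'$ of dimension $k>0$ with $K_{Z'}$ pseudoeffective. As $k<N/2$, the Jacobian of $\Xb\dashrightarrow Z'$ contradicts Theorem \ref{thm:vanishing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MRC}]
A rationally connected subvariety through a very general point is contracted by the maximal rationally connected fibration. So the base of this fibration has dimension less than $N/2$, and it is rationally connected by Theorem \ref{thm:HK}. As it is not uniruled, it is a point.
\end{proof}

\section{Fibrations for the remaining domains}

We return to an arbitrary $\D$ and fix $j$ with $\ell(\D)<j<N$. By \eqref{eq:ell}, the subdiagrams occurring in $A_j$ are proper and not linear. Such subdiagrams are the following.
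\begin{itemize}
\item For $SU(p,q)$, where $\Phi$ is the set of boxes of a $p\times q$ matrix, they are those for which $S_\delta$ is an $r\times s$ rectangle in a fixed corner, with $r,s\geq2$.
\item For $Sp(2g,\mathbb{R})$ there is one of type $C_r$ for each $2\leq r<g$.
\item For $SO^*(2m)$ there is one of type $D_r$ for each $4\leq r<m$.
\item For $E_6$ there is one, of type $D_5$. For $E_7$ there is one, of type $D_6$.
\end{itemize}

\begin{lemma}\label{lem:one}
Every decomposable vector in $A_j$ lies in a single summand $I_{S_\delta}$.
\end{lemma}

\begin{proof}
By the list, $A_j$ can have several summands only for $SU(p,q)$. The summand of an $r\times s$ rectangle is the tensor product of the Schur modules of the partitions $(s^r)$ and $(r^s)$. So if the weight of $e_T$ occurs in it, then $T\subset\Phi$ has at most $s$ boxes in each row and at most $r$ in each column.

Suppose that a decomposable vector $\xi\in A_j$ has non-zero components for an $r\times s$ rectangle $S$ and an $r'\times s'$ rectangle $S'$, where $r<r'$ and $s>s'$. The summands are irreducible. After applying a general element of $K_\C$, we may therefore assume that the Pl\"ucker coordinates of $\xi$ at $S$ and $S'$ are both non-zero. Let $x=(r,s)$ be the outer corner of $S$, which is not in $S'$. By the exchange property for bases, there is a box $y\in S'\setminus S$ such that the coordinate of $\xi$ at $T=(S\setminus\{x\})\cup\{y\}$ is non-zero. The first row of $T$ has $s$ boxes, because $r\geq2$. The column of $y$ has $r+1$ boxes, because $s'<s$. No rectangle of area $rs$ allows both, so the weight of $e_T$ does not occur in $A_j$. This is a contradiction.
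\end{proof}

The next proposition is a form of the Schur rigidity theorem of \cite{Bry00, Hon07}.

\begin{proposition}\label{prop:Schur}
Let $\delta$ be a proper subdiagram that is not linear, and let $j=|S_\delta|$. Let $M\subset V$ be a connected complex submanifold of dimension $j$ such that $\bigwedge^jT_xM\subset I_{S_\delta}$ for all $x\in M$. Then $M$ is an open subset of an affine subspace.
\end{proposition}

\begin{proof}
Define the degree of a root as the sum of its coefficients at the nodes outside $\delta$ that are adjacent to $\delta$. In each case of the list above, the resulting gradings have the form
\[V=V_0\oplus V_1\oplus V_2,\qquad\kk=\kk_{-1}\oplus\kk_0\oplus\kk_1,\]
with $V_2=0$ for $E_6$, and $\theta_\delta$ and $\beta_0$ are orthogonal long roots. The space $V_0$ is spanned by the root vectors of $S_\delta$. It is an irreducible module for the connected group $K_0$ with Lie algebra $\kk_0$. The vector $v=e_{S_\delta}$ spans $\bigwedge^jV_0$, and the stabilizer in $\kk$ of the line $\C v$ is the parabolic subalgebra $\kk_{-1}\oplus\kk_0$. In particular $\kk_1\to\Hom(V_0,V_1)$ is injective.

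Call a pair $(x,y)\in V_0\times V_0$ \emph{opposite} if it is a $K_0$-translate of $(e_{\theta_\delta},e_{\beta_0})$. We need two facts.
\begin{enumerate}[(a)]
\item The tensors $x\otimes y$, with $(x,y)$ opposite, span $V_0\otimes V_0$.
\item If $(x,y)$ is opposite, then $\kk_1x\cap\kk_1y=0$.
\end{enumerate}
The first holds because the product of a highest and a lowest weight vector generates the tensor product of two irreducible modules. It suffices to prove the second for $(e_{\theta_\delta},e_{\beta_0})$, when both spaces are spanned by root vectors. Suppose that $\lambda$ is a root of $V_1$ such that $\lambda-\theta_\delta$ and $\lambda-\beta_0$ are roots. As $\theta_\delta$ and $\beta_0$ are long and orthogonal, the product of their reflections takes $\lambda$ to $\lambda-\theta_\delta-\beta_0$. This root has degree $1$ and coefficient $-1$ at $\beta_0$, which is impossible.

Let $\Sigma=\Gr(j,V)\cap\mathbb{P}(I_{S_\delta})$. We claim that $\Sigma$ is the closed orbit $O=K_\C\cdot[v]$. The Zariski tangent space of $\Sigma$ at $[v]$ is
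\[I_{S_\delta}\cap\left(\textstyle\bigwedge^{j-1}V_0\otimes(V_1\oplus V_2)\right).\]
The Lie algebra $\kk_1$ is abelian, and the part of degree $d$ in $I_{S_\delta}$ is $\mathrm{Sym}^d(\kk_1)v$. So the tangent space is $\kk_1v$ in degree one. Let $u=\sum_iA_iB_iv$, with $A_i,B_i\in\kk_1$, be a tangent vector of degree two. Its component in $\bigwedge^{j-2}V_0\otimes\bigwedge^2V_1$ vanishes, which means that
\[\sum_i\left(A_ix\wedge B_iy+B_ix\wedge A_iy\right)=0\qquad\text{for all }x,y\in V_0.\]
By (b), for opposite pairs the same equation holds with $\otimes$ in place of $\wedge$. By (a) it then holds in that form for all pairs. As $\kk_1$ embeds in $\Hom(V_0,V_1)$, we get $\sum_i(A_i\otimes B_i+B_i\otimes A_i)=0$, and so $u=0$.

Thus $\Sigma$ and $O$ have the same tangent spaces along $O$, and $O$ is open in $\Sigma$. If the closed invariant set $\Sigma\setminus O$ were non-empty, it would contain a closed orbit. But $O$ is the only closed orbit in $\mathbb{P}(I_{S_\delta})$. This proves the claim.

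The Gauss map of $M$ therefore takes values in $O$. Fix a point of $M$, and apply an element of $K_\C$ so that the tangent space at that point is $V_0$. The derivative of the Gauss map there is a linear map $\psi\colon V_0\to T_{[v]}O=\kk_1$. The symmetry of second derivatives gives $\psi(x)y=\psi(y)x$. For opposite pairs both sides vanish by (b), so $\psi=0$ by (a). Hence the Gauss map is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Section \ref{ss:psef}, after replacing $Z$ by a variety that it dominates, we may assume that $Z$ is a projective manifold of dimension $k>0$ with $K_Z$ pseudoeffective. Suppose that $j=N-k>\ell(\D)$. We apply Corollary \ref{cor:allowed} to the Jacobian of $f\colon\Xb\dashrightarrow Z$. It shows that every leaf $M\subset\D\subset V$ of $f$ satisfies
\[\textstyle\bigwedge^jT_xM\subset A_j\qquad\text{for all }x\in M.\]
By Lemma \ref{lem:one} each of these lines lies in one summand $I_{S_\delta}$, which is independent of $x$ because $M$ is connected. By Proposition \ref{prop:Schur} the leaf lies in an affine subspace of dimension $j<N$. This contradicts Lemma \ref{lem:dense}.
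\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Siegel}]
The fibers of the maximal rationally connected fibration have positive dimension. If the base is not a point, then they are curves by Theorem \ref{thm:general}.
\end{proof}

\section{Examples in low dimension}\label{sec:examples}

Let $x,y$ be independent variables. The field
\[\C\left(\sqrt{x},\sqrt{1-x},\sqrt{y},\sqrt{1-y},\sqrt{x-y}\right)\]
is the function field of the surface in $\mathbb{P}^5$ with equations
\[u_1^2+u_2^2=u_0^2,\qquad u_3^2+u_4^2=u_0^2,\qquad u_1^2-u_3^2=u_5^2.\]
This intersection of three quadrics has only nodes, so its minimal resolution $Z_0$ is a K3 surface. The functions $x$, $1-x$, $y$, $1-y$ and $(x-y)/x$ are cross-ratios formed from the five points $0,1,\infty,x,y$ of $\mathbb{P}^1$.

Suppose that an arithmetic quotient $\D/\Gamma$ dominates $\M_{0,5}$, and that all cross-ratios become squares of meromorphic functions on $\D$. The group $\Gamma$ acts on their square roots by signs. If $\Gamma'$ is the kernel of this action, then $\D/\Gamma'$ dominates $Z_0$.

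\begin{example}
The moduli space of principally polarized abelian surfaces with full level two structure is birational to $\M_{0,6}$, and forgetting a point maps it onto $\M_{0,5}$. By Thomae's formula \cite[Chapter IIIa, Section 8]{Mum84}, each cross-ratio is, up to sign, the square of a quotient of products of theta constants. Hence a Siegel modular threefold dominates $Z_0$. The Siegel space of genus two is the domain attached to $SO(2,3)$, and the fibers have dimension $1=\ell(\D)$.
\end{example}

\begin{example}
Consider the K3 surfaces that are double covers of $\mathbb{P}^2$ branched along six ordered lines. By \cite{MSY92}, the period map identifies the GIT moduli space of six lines with the Baily--Borel compactification of an orthogonal modular variety $\D/\Gamma$ of dimension four. The five points cut out on the first line by the others define a dominant map to $\M_{0,5}$. The zeros and poles of their cross-ratios lie on the divisors where three lines are concurrent. Along these divisors the K3 surface acquires a new $(-2)$-class orthogonal to the generic Picard lattice, so $\D\to\D/\Gamma$ is ramified with index two. The cross-ratios thus have even divisors on $\D$ and are squares. We obtain an orthogonal modular variety of dimension $N=4$ that dominates a non-uniruled variety of dimension exactly $N/2$. By Proposition \ref{prop:middle}, no surface of general type can take the place of $Z_0$.
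\end{example}

\begin{thebibliography}{BBFW24}

\bibitem[ABS90]{ABS90} H. Azad, M. Barry, and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[BB66]{BB66} W. L. Baily, Jr. and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem[BBBF22]{BBBF22} I. Barros, P. Beri, E. Brakkee, and L. Flapan, \emph{Kodaira dimension of moduli spaces of hyperk\"ahler varieties}, arXiv preprint, 2022.

\bibitem[BBFW24]{BBFW24} I. Barros, P. Beri, L. Flapan, and B. Williams, \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv preprint, 2024.

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un, and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

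\bibitem[Bry00]{Bry00} R. L. Bryant, \emph{Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces}, preprint, arXiv:math/0006186.

\bibitem[Cam04]{Cam04} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier (Grenoble) \textbf{54} (2004), 499--630.

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem[Dem02]{Dem02} J.-P. Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 93--98.

\bibitem[GH14]{GH14} V. Gritsenko and K. Hulek, \emph{Uniruledness of orthogonal modular varieties}, J. Algebraic Geom. \textbf{23} (2014), 711--725.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

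\bibitem[GHS07]{GHS07} V. Gritsenko, K. Hulek, and G. K. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. \textbf{169} (2007), 519--567.

\bibitem[HM26]{HM26} S. Horinaga and S. Ma, \emph{Holomorphic differential forms on some orthogonal modular varieties}, preprint, arXiv:2606.31395.

\bibitem[Hon07]{Hon07} J. Hong, \emph{Rigidity of smooth Schubert varieties in Hermitian symmetric spaces}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2361--2381.

\bibitem[Kol95]{Kol95} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[Kos61]{Kos61} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem[Ma18]{Ma18} S. Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. \textbf{212} (2018), 859--911.

\bibitem[Ma22]{Ma22} S. Ma, \emph{Vector-valued orthogonal modular forms}, arXiv:2209.10135.

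\bibitem[Mar11]{Mar11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, Springer, 2011, 257--322.

\bibitem[MSY92]{MSY92} K. Matsumoto, T. Sasaki, and M. Yoshida, \emph{The monodromy of the period map of a $4$-parameter family of K3 surfaces and the hypergeometric function of type $(3,6)$}, Internat. J. Math. \textbf{3} (1992), 1--164.

\bibitem[Mum84]{Mum84} D. Mumford, \emph{Tata lectures on theta II}, Progr. Math. 43, Birkh\"auser, 1984.

\bibitem[Par82]{Par82} R. Parthasarathy, \emph{Holomorphic forms in $\Gamma\backslash G/K$ and Chern classes}, Topology \textbf{21} (1982), 157--178.

\bibitem[PRV67]{PRV67} K. R. Parthasarathy, R. Ranga Rao, and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. (2) \textbf{85} (1967), 383--429.

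\bibitem[Tou16]{Tou16} F. Touzet, \emph{On the structure of codimension $1$ foliations with pseudoeffective conormal bundle}, in: Foliation theory in algebraic geometry, Simons Symp., Springer, 2016, 157--216.

\bibitem[Ver13]{Ver13} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986.

\bibitem[Wei83]{Wei83} R. Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. \textbf{343} (1983), 184--202.

\end{thebibliography}

\end{document}
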